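\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rgr}{\operatorname{rgr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HH}{\mathbb{H}^3}

\title[ONE VERTEX PER TILE]{RANK GRADIENT IN CO-FINAL TOWERS:\\ ONE VERTEX PER TILE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao proved that a hyperbolic 3-manifold finitely covering the reflection orbifold of a right-angled ideal polyhedron has a co-final tower of covers with positive rank gradient. We give a short elementary proof. Looking at the reflection tiling from one point assigns a different ideal vertex to each tile, and this replaces the recurrences and the volume estimates of earlier arguments.
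\end{abstract}

\maketitle

\section{INTRODUCTION}

Write $\rk(G)$ for the least number of generators of a finitely generated group $G$. A \textit{tower} in $G$ is a descending sequence $\{G_j\}$ of finite index subgroups, and it is \textit{co-final} when $\bigcap_jG_j=\{1\}$. Its \textit{rank gradient}, in the sense of Lackenby (\cite{La}), is
$$\rgr(G,\{G_j\})=\lim_{j\to\infty}\frac{\rk(G_j)-1}{[G:G_j]}.$$
The quotients are non-increasing by Schreier's inequality, so the limit exists. The same terms apply to finite covers of a manifold through their fundamental groups.

The first torsion free finite covolume Kleinian groups known to have a co-final tower with positive rank gradient came from the following theorem of Gir\~ao (\cite{Gi1}).

\begin{mainthm}
Let $G_1$ be the reflection group of a right-angled ideal polyhedron $P_1\subset\HH$, and let $M_1$ be an orientable finite volume hyperbolic 3-manifold with $\pi_1(M_1)$ of finite index in $G_1$. Then $M_1$ has a co-final tower of finite sheeted covers $\{M_j\to M_1\}$ with positive rank gradient. In fact, one can arrange that $\rgr(M_1,\{M_j\})\geq1$.
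\end{mainthm}

The tower comes from Agol's construction (\cite{Ag}, proof of Theorem 2.2). Repeated doubling of $P_1$ gives polyhedra $P_j$, each tiled by $2^{j-1}$ copies of $P_1$. The difficulty is to show that the number of vertices of $P_j$ stays proportional to the number of tiles.

We know of two earlier methods for this. In \cite{Gi1} the faces are checkerboard colored and the doublings alternate between the colors. Coupled recurrences for the number of vertices and for the largest face of each color are then solved, and an initial inequality is checked using Andreev's theorem. The resulting lower bound for the gradient is $1/2$. In \cite{Gi2}, which treats compact polyhedra, the count is instead deduced from a volume inequality of Atkinson. That method also applies to ideal polyhedra, through \cite[Theorem 2.2]{At}. The work then lies in Atkinson's inequality, which is proved by decomposing the polyhedron into tetrahedra and maximizing sums of values of the Lobachevsky function.

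The idea of this note is to match tiles with vertices directly. Fix a generic point $x$. We show that every tile has a vertex $v$ such that the ray from $x$ to $v$ ends inside that tile. A ray ends inside at most one tile, so there are at least as many vertices as tiles. The vertex $v$ exists because a convex polygon cut by non-crossing chords has a corner lying on no chord. No coloring, recurrence or volume estimate is needed, and neither is Andreev's theorem.

This matching is the new ingredient. Besides Agol's tower, we borrow from \cite{Gi2} the idea of bounding rank by mod $2$ homology, although we need only the abelianization of a reflection group and no 3-manifold topology. The fact about chords is classical, and an argument of the same kind is used in \cite{Gi1} to prove the initial inequality.

Section 2 defines the tower. Section 3 deduces the theorem from two claims, the vertex count and co-finalness, which are proved in sections 4 and 5. Section 6 has some remarks on the hypotheses.

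\section{SET UP}

Polyhedra are convex, with finitely many faces and finite volume. A polyhedron is \textit{right-angled} if all its dihedral angles are $\pi/2$, and \textit{ideal} if all its vertices are at infinity. We use the standard description of its reflection group (see \cite[\S7.1]{Ra}).

\begin{theorem}[Poincar\'e]\label{poincare}
Let $G$ be generated by the reflections $s_f$ in the faces $f$ of a right-angled polyhedron $P\subset\HH$. The polyhedra $gP$, $g\in G$, have pairwise disjoint interiors and form a locally finite tiling of $\HH$. Defining relations for $G$ are $s_f^2=1$ for all $f$, and $(s_fs_{f'})^2=1$ whenever $f$ and $f'$ share an edge.
\end{theorem}

Let $P$ be right-angled and ideal, and place one of its vertices at $\infty$ in the upper half-space model. A high horizontal section of $P$ is a Euclidean polygon with right angles, hence a rectangle. Thus:
\begin{itemize}
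\item[($*$)] Four faces meet at each vertex. When the vertex is at $\infty$, they lie in two pairs of parallel vertical planes, and $P$ lies between the planes of each pair.
\end{itemize}

The \textit{double} of $P$ along a face $f$ is $P\cup s_fP$. Each face sharing an edge with $f$ is perpendicular to $f$, so it merges with its mirror image into one face. All other dihedral angles are unchanged, so the double is again a right-angled ideal polyhedron. Its face reflections have the form $s_{f'}$ or $s_fs_{f'}s_f$. They generate a subgroup of $G$, which has index $2$ because its fundamental domain consists of two copies of $P$.

Fix a point $x_0$ in the interior of $P_1$. Given $P_j$, let $f_j$ be a face of $P_j$ nearest to $x_0$, and let $P_{j+1}$ be the double of $P_j$ along $f_j$. Write $G_j$ for the reflection group of $P_j$, and $V_j,E_j,F_j$ for its numbers of vertices, edges and faces. We call the $G_1$-translates of $P_1$ \textit{tiles}. Then $P_j$ is a union of $2^{j-1}$ tiles, and $[G_1:G_j]=2^{j-1}$.

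\section{MAIN THEOREM}

\begin{theorem}\label{main}
Let $G_1$ be the reflection group of a right-angled ideal polyhedron $P_1\subset\HH$, and let $M_1$ be an orientable finite volume hyperbolic 3-manifold with $\pi_1(M_1)$ of finite index in $G_1$. Then $M_1$ has a co-final tower of finite sheeted covers $\{M_j\to M_1\}$ with positive rank gradient. In fact, one can arrange that $\rgr(M_1,\{M_j\})\geq1$.
\end{theorem}

\begin{proof}
The next two sections establish the following.

\begin{claim}\label{count}
$V_j\geq2^{j-1}$.
\end{claim}

\begin{claim}\label{cofinal}
$\bigcap_jG_j=\{1\}$.
\end{claim}

Put $d=[G_1:\pi_1(M_1)]$ and let $M_j$ be the cover with group $\Gamma_j=\pi_1(M_1)\cap G_j$. Then $[\Gamma_1:\Gamma_j]\leq2^{j-1}$ and $[G_j:\Gamma_j]\leq d$, and the tower is co-final by Claim \ref{cofinal}.

By ($*$) we have $E_j=2V_j$, so Euler's formula gives $F_j=V_j+2$. By Theorem \ref{poincare}, the abelianization of $G_j$ is $(\mathbb{Z}/2)^{F_j}$. The image of $\Gamma_j$ in this vector space has index at most $d$, so
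$$\rk(\Gamma_j)\geq F_j-\log_2d=V_j+2-\log_2d.$$
Claim \ref{count} now gives
$$\frac{\rk(\Gamma_j)-1}{[\Gamma_1:\Gamma_j]}\geq\frac{2^{j-1}+1-\log_2d}{2^{j-1}},$$
and the right side tends to $1$.
\end{proof}

\section{A LOWER BOUND ON THE NUMBER OF IDEAL VERTICES}

Say that a geodesic ray \textit{ends inside} a polyhedron if, from some point on, it stays in the interior of that polyhedron.

\begin{lemma}\label{ray}
Let $T$ be a right-angled ideal polyhedron, and let $x\in\HH$ lie on none of its face planes. Then the ray from $x$ to some vertex of $T$ ends inside $T$.
\end{lemma}

\begin{proof}
If $x\in T$, any vertex will do, so suppose $x\notin T$. Call a face a \textit{back face} if $x$ and $T$ are on the same side of its plane. In each parallel pair of ($*$), at most one plane separates $x$ from $T$. Hence \textit{every vertex lies on at least two back faces}.

In the Klein model, $T$ is a convex Euclidean polyhedron inscribed in the unit sphere. Project it from $x$ onto a plane separating $x$ from $T$. The image is a convex polygon $D$. The back faces consist exactly of the points where Euclidean rays from $x$ leave $T$. Their union therefore projects bijectively onto $D$, and subdivides it into convex pieces.

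Suppose that all the vertices of $T$ project to $\partial D$. Then the pieces are cut out by non-crossing chords. Some corner of $D$ lies on no chord: if there are chords, take one that cuts off the fewest corners, and note that a chord from one of those corners would cut off fewer. A corner on no chord belongs to just one piece, so the corresponding vertex lies on just one back face. This is a contradiction.

So some vertex $v$ projects to the interior of $D$, which means that the Euclidean ray from $x$ through $v$ meets the interior of $T$. It does so before reaching $v$, where it leaves the unit ball. By convexity it then stays in the interior of $T$ until it reaches $v$.
\end{proof}

\begin{proof}[Proof of Claim \ref{count}]
Choose $x$ off the face planes of the $2^{j-1}$ tiles of $P_j$, and assign to each of these tiles a vertex given by Lemma \ref{ray}. A ray ends inside at most one tile, so the assigned vertices are distinct. They are points at infinity of $P_j$, and hence vertices of $P_j$.
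\end{proof}

\section{CO-FINALNESS}

\begin{proof}[Proof of Claim \ref{cofinal}]
The plane of $f_j$ meets the interior of $P_k$ for every $k>j$. Hence $f_1,f_2,\dots$ lie in distinct planes. Each $f_j$ is a union of faces of tiles, and a ball meets only finitely many tiles, so a ball meets only finitely many of the $f_j$. Therefore
$$\operatorname{dist}(x_0,\partial P_j)=\operatorname{dist}(x_0,f_j)\longrightarrow\infty.$$
Let $g\in\bigcap_jG_j$. For large $j$, both $x_0$ and $gx_0$ are interior to $P_j$. The interiors of $P_j$ and $gP_j$ then meet, and $g=1$ by Theorem \ref{poincare}.
\end{proof}

\section{FINAL REMARKS}

The proof does not use that $\pi_1(M_1)$ is torsion free or preserves orientation. If $\Lambda<\operatorname{Isom}(\HH)$ is commensurable with $G_1$, we may apply it to $\Lambda\cap G_1$. This gives a co-final tower in $\Lambda$ with rank gradient at least $1/[\Lambda:\Lambda\cap G_1]$.

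Section 4 does use that the vertices are ideal. For a right-angled $P_1$ with finite vertices, the tower and its co-finalness are unchanged, and one can fall back on a crude form of the volume argument of \cite{Gi2}. Triangulating the faces of $P_j$ and coning from a vertex gives at most $2E_j\leq6F_j$ tetrahedra. Each has volume at most $v_3$, the volume of the regular ideal tetrahedron. Hence $F_j\geq2^{j-1}\vol(P_1)/(6v_3)$, and the inequality $\rk(\Gamma_j)\geq F_j-\log_2d$ again gives positive rank gradient.

As in \cite{Gi1}, the covers $M_j\to M_1$ are not required to be regular. The argument says nothing about the question raised there for towers of normal subgroups.

\end{document}
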